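\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The lengths of divisible additive codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lengths of $\Delta$-divisible faithful $\F_q$-linear codes over $\F_{q^h}$ for all $q$, all $h\ge 2$, and every power $\Delta$ of the characteristic. The two known necessary conditions turn out to be sufficient, and they amount to one inequality for a digit sum. We also determine the lengths for every $\Delta$ if $h=2$, and whenever $\Delta$ is coprime to or divisible by $(q^h-1)/(q-1)$. In the remaining cases the smallest length in each residue class modulo $\Delta$ is found up to an explicit additive error. The proofs are constructive and use no computer calculations.

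\smallskip\noindent
\textbf{MSC classification (2020):} Primary 94B05, secondary 51E23, 05B25.
\end{abstract}

\maketitle

\section{Introduction}
An additive code over $\F_{q^h}$ is an $\F_q$-subspace of $\F_{q^h}^n$. It is \emph{faithful} if each coordinate takes all $q^h$ values, and \emph{$\Delta$-divisible} if all Hamming weights are multiples of $\Delta$. For given $q$, $h$, and $\Delta$ we call $n$ a \emph{length} if a $\Delta$-divisible faithful additive code of length $n$ exists. Throughout, $p$ is the characteristic of $\F_q$ and $[i]:=(q^i-1)/(q-1)$.

For $h=1$ the lengths are known. Ward \cite{ward} reduced the question to powers of $p$, Kiermaier and Kurz \cite{kk} answered it for powers of $q$, and Kurz \cite{missing} treated the other powers of $p$. The problem for $h\ge 2$ was posed by Kurz in \cite{kurz}, which is the closest earlier work. That paper obtains necessary conditions from the point multiset of a code, from a count of hyperplanes, and from a digit sum. It determines the lengths for $\Delta\mid q^h$, for $\Delta=q^{h+1}$, for $q=h=2$ and $\Delta$ a power of $2$, and for $\Delta=p^a[h]$ with $p^a\mid q$, see \cite[Theorems 4.4, 5.14, 5.8, and 4.17]{kurz}. Further parameters are settled individually, many of them by computer. Already $\Delta=q^{h+2}$ is left open in general, for instance the candidates $1297$ and $1299$ for $(q,h,\Delta)=(2,6,256)$.

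\subsection*{Main results}
Let $h\ge 2$. Write $\Delta=mD$, where $D$ is a power of $p$ and $p\nmid m$. Let $\nu$ be the smallest power of $p$ such that $\nu D=q^L$ for an integer $L$. For a positive integer $n$ define $k$, $\rho$, and $s$ by
$$
  n=k\Delta+\rho,\qquad 0\le\rho<\Delta,\qquad s=n-\rho q^h .
$$
Then
\begin{equation}\label{eq_basic}
  k\Delta=s+\rho(q^h-1)\qquad\text{and}\qquad (q^h-1)n=kq^h\Delta-s .
\end{equation}
Let $\sigma(z)$ be the sum of the base $q$ digits of $z$. Let $\sigma_r(z):=\lfloor z/q^r\rfloor+\sigma(z\bmod q^r)$, which is the least number of summands from $\{1,q,\dots,q^r\}$ with sum $z$.

\begin{Theorem}\label{thm_ppower}
Let $\Delta$ be a power of $p$. The following are equivalent.
\begin{enumerate}
\item[(i)] The integer $n$ is a length.
\item[(ii)] $n>\rho q^h$, and there is a $\Delta q^{h-1}$-divisible linear code over $\F_q$ of effective length $[h]n$.
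\item[(iii)] $s>0$ and $\sigma_{L+h}(\nu s)\le k$.
\end{enumerate}
\end{Theorem}

The conditions in (ii) are those of \cite[Lemmas 4.2 and 4.3]{kurz}. The new statement is that they are sufficient. In particular, $1297$ and $1299$ are lengths, and so are all candidates left open in \cite[Remark D.2]{kurz}. This answers the first open problem of \cite{kurz}.

For general $\Delta$ we call $n$ \emph{admissible} if the following three conditions hold.
\begin{enumerate}
\item[(A1)] $s>0$ and $m\mid[h]n$. By \eqref{eq_basic} this implies $m\mid s$.
\item[(A2)] $\sigma_{L+h}(\nu s/m)\le k$.
\item[(A3)] $\sigma(kD)\le s/m$.
\end{enumerate}

\begin{Theorem}\label{thm_general}
Let $\Delta$ be a positive integer.
\begin{enumerate}
\item[(a)] Every length is admissible.
\item[(b)] If $h=2$ or $\gcd(\Delta,[h])\in\{1,[h]\}$, then every admissible integer is a length.
\item[(c)] If $n$ is admissible and $y$ is an integer with $y\Delta\ge(h-2)[h]$, then $n+y\Delta$ is a length.
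\end{enumerate}
\end{Theorem}

Part (a) is essentially contained in \cite{kurz}. Part (b) covers every $\Delta$ if $[h]$ is a prime or $h=2$, for example for additive codes over $\F_4$, $\F_8$, $\F_9$, $\F_{25}$, $\F_{27}$, and $\F_{32}$.

As in \cite{additive,kurz}, we construct codes by partitioning a multiset of points that is built from a chain of subspaces. We use five elementary identities as the moves of a reduction process, and we allow intermediate terms of dimension less than $h$. The main work is to show that the moves can be arranged so that nothing is left over.

\subsection*{Open problem}
We do not know whether every admissible integer is a length when $h\ge 3$ and $1<\gcd(\Delta,[h])<[h]$. One case that we cannot decide is $n=265$ for $(q,h,\Delta)=(2,8,3)$.

\medskip
Section~\ref{sec_prelim} contains the necessary conditions and a cone construction. The moves are introduced in Section~\ref{sec_moves}, and Section~\ref{sec_blocks} estimates what they can remove. Section~\ref{sec_arbitrary} treats arbitrary $\Delta$ and multiples of $[h]$. Section~\ref{sec_powers} treats powers of $p$ and completes the proofs.

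\section{Preliminaries}\label{sec_prelim}
This section fixes the geometric language and proves Theorem~\ref{thm_general}(a). A \emph{$d$-space} is a subspace of vector space dimension $d$. Note that \cite{kurz} calls it a $(d-1)$-space.

A faithful additive code of length $n$ corresponds to a multiset $\cM$ of $n$ $h$-spaces in some $\F_q^v$, see \cite{ball}. The \emph{weight} of a hyperplane is the number of members that it does not contain, and $\cM$ is $\Delta$-divisible if all weights are multiples of $\Delta$. The same terms are used for multisets of points. Enlarging the ambient space does not affect divisibility. Sums of lengths are lengths, and $\Delta$ is a length.

Let $\chi_U$ be the characteristic function of the point set of $U$. The \emph{point multiset} $\cP=\sum_{U\in\cM}\chi_U$ has cardinality $[h]n$, and its weights are $q^{h-1}$ times those of $\cM$. So $\cM$ is $\Delta$-divisible if and only if $\cP$ is $\Delta q^{h-1}$-divisible. A multiset of points is \emph{$h$-partitionable} if it is the point multiset of a multiset of $h$-spaces.

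We use two published results.
\begin{itemize}
\item If $p\nmid m$, then all multiplicities of an $m$-divisible multiset of points are multiples of $m$ \cite[Theorem 1]{ward}.
\item The cardinality of a $q^r$-divisible multiset of points is a non-negative integer combination of the numbers $q^i[r+1-i]$ with $0\le i\le r$ \cite[Theorem 1]{kk}.
\end{itemize}
To \emph{split} a summand $q^e$ means to replace it by $q$ summands $q^{e-1}$. By splitting, a sum of $y$ powers of $q$ with value $z$ can be turned into a sum of exactly $y'$ powers whenever $y\le y'\le z$ and $y'\equiv y\pmod{q-1}$.

\begin{Lemma}[Cf.~the proof of {\cite[Theorem 4.15]{kurz}}]\label{lem_digit}
Let $\cP$ be a $q^r$-divisible multiset of points with $(q-1)\#\cP=yq^{r+1}-z$, where $y,z\ge 0$ are integers. Then $\sigma(z)\le\sigma_{r+1}(z)\le y$.
\end{Lemma}
\begin{proof}
By \cite{kk} we have $(q-1)\#\cP=y'q^{r+1}-z'$, where $z'$ is a sum of $y'$ powers $q^i$ with $i\le r$. So $z'=z+(y'-y)q^{r+1}$. If $y'\le y$, then $z$ is obtained from $z'$ by adding $y-y'$ summands $q^{r+1}$. If $y'>y$, add the summands of $z'$ in non-increasing order. Each summand divides the preceding partial sum and $(y'-y)q^{r+1}$, so some partial sum equals $(y'-y)q^{r+1}$. It has at least $y'-y$ terms, and the remaining terms have sum $z$.
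\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}(a)]
Let $\cM$ be a $\Delta$-divisible multiset of $n$ $h$-spaces in $\F_q^v$, where $v>h$, and let $\cP$ be its point multiset. By Ward's theorem $\cP/m$ is a multiset of points, so $m\mid[h]n$. A hyperplane $H$ contains $\rho+\Delta j(H)$ members, where $j(H)\ge 0$ is an integer. Fix a point $X$. It is missed by $q^{v-1}$ hyperplanes, and a member that does not contain $X$ lies in $q^{v-h-1}$ of them. Hence
\begin{equation}\label{eq_dual}
  \Delta\sum_{H\,:\,X\not\le H}j(H)=q^{v-h-1}\bigl(s-\cP(X)\bigr).
\end{equation}
Choosing $X$ with $\cP(X)>0$ gives $s>0$, so (A1) holds.

The multiset $\nu\cP/m$ is $q^{L+h-1}$-divisible. By \eqref{eq_basic}, $q-1$ times its cardinality equals $kq^{L+h}-\nu s/m$. So Lemma~\ref{lem_digit} gives (A2).

By \eqref{eq_dual} the function $Dj$ is a $q^{v-h-1}$-divisible multiset of points of the dual space. From $\sum_H(\rho+\Delta j(H))=n[v-h]$ we get $(q-1)\sum_HDj(H)=q^{v-h}s/m-kD$. So Lemma~\ref{lem_digit} gives (A3).
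\end{proof}

The implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm_ppower} follows. The argument for (A2) also proves (ii)$\Rightarrow$(iii). The next lemma is an analog of the cone construction for points, see, e.g., \cite[Lemma 3.2]{kurz}.

\begin{Lemma}\label{lem_cone}
Let $n'$ be a length for $\Delta'$, and let $s\ge 0$ be an integer such that $q^h\Delta'$ divides $(q^h-1)n'+s$. Then $q^hn'+s$ is a length for $q^h\Delta'$.
\end{Lemma}
\begin{proof}
Realize $n'$ in a space $V$, and let $W$ be an $h$-space with $V\cap W=\{0\}$. For each member $U$ choose a spread of $U\oplus W$ that contains $W$, and take its other $q^h$ elements. Add $s$ copies of $W$. A hyperplane that does not contain $U\oplus W$ contains exactly one element of this spread. So a hyperplane through $W$ has $q^h$ times its former weight, and every other hyperplane has weight $(q^h-1)n'+s$.
\end{proof}

\section{Partitions into subspaces}\label{sec_moves}
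In this section we turn the construction of partitions into an arithmetic problem. Fix a chain $S_0<S_1<S_2<\cdots$ with $\dim(S_d)=d$ in a sufficiently large space. We introduce symbols $P_i$ for $i\ge 0$ and $N_a$ for $0\le a\le h$, where $P_0=N_0=:O$. They stand for the multisets of points
$$
  P_i=\chi_{S_{h+i}}\qquad\text{and}\qquad N_a=q^a\chi_{S_{h-a}} .
$$
The symbol $N_h$ stands for the empty multiset, but it is kept as a symbol. The weight $q^a$ is the one used for multispreads in \cite{km}.

We call $i$ and $a$ \emph{indices}. For $i,a\ge 1$ we call $P_i$ a \emph{positive atom} and $N_a$ a \emph{negative atom}. A \emph{configuration} is a finite formal sum of symbols. Its \emph{charge} is defined additively by giving $P_i$ the charge $q^i-1$ and $N_a$ the charge $-(q^a-1)$. The \emph{capacity} of a sum of negative atoms is the absolute value of its charge.

\begin{Definition}
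A \emph{move} replaces a part of a configuration according to one of the following rules, where $i,a\ge 1$.
\begin{align*}
&\text{(M1)} & P_i+q^{i-a}N_a&\to P_{i-a} && \text{for } i\ge a,\\
&\text{(M2)} & q^{a-i}P_i+N_a&\to N_{a-i} && \text{for } i\le a,\\
&\text{(M3)} & [a]P_i+[i]N_a&\to [i]O && \text{for } i\le a,\\
&\text{(M4)} & P_i+([i]-1)O&\to 0,\\
&\text{(M5)} & N_a&\to N_{a-1}.
\end{align*}
A configuration is \emph{solvable} if some sequence of moves leaves no positive atom. We say that $Y$ \emph{removes} $X$ if $X+Y$ is solvable.
\end{Definition}

The moves (M1)--(M3) preserve the charge. By (M4) the atoms $P_1$ can be deleted at no cost. By (M5) a negative atom can serve as any negative atom of smaller index, or as $O$.

The identity behind (M1) is \cite[Lemma 5.10(e)]{kurz}, a cone over the classical vector space partition of \cite{beutelspacher,bu}. The identity behind (M2) is its multifold version, see \cite[Section 6.1]{km} for the case $a=h$. The move (M3) is a variant of the multifold spreads given by Singer orbits, see, e.g., \cite[Lemma 4.12]{kurz}.

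\begin{Proposition}\label{prop_code}
Let $Z=\sum_{i\ge 0}x_iP_i+\sum_{a=1}^hy_aN_a$ be a solvable configuration of charge $0$. Suppose that $\Delta$ divides all $x_iq^i$ and all $y_a$ with $a<h$. Then $n(Z):=\sum_ix_iq^i+\sum_ay_a$ is a length.
\end{Proposition}
\begin{proof}
For each move we describe the left hand side minus the right hand side as a function on the points.

For (M1) and (M2) write $S_{h+i}/S_{h-a}=E\oplus F$, where $F=S_{h+i-a}/S_{h-a}$. Then $\dim(E)=a$ and $\dim(F)=i$. Let $M=\max\{i,a\}$. Choose an injective linear map $\iota\colon E\to\F_{q^M}$ and a surjective linear map $\pi\colon\F_{q^M}\to F$. The $q^M$ subspaces $\{e+\pi(\alpha\iota(e)):e\in E\}$, $\alpha\in\F_{q^M}$, meet $F$ trivially and cover each vector outside $F$ exactly $q^{M-i}$ times. Their preimages are $h$-spaces with point multiset
$$
  q^{M-i}\left(\chi_{S_{h+i}}-\chi_{S_{h+i-a}}\right)+q^M\chi_{S_{h-a}} .
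$$
This is the required difference in both cases.

For (M3) take the orbit of an $(a-i)$-space of $S_h/S_{h-a}$ under a Singer cycle, counted with multiplicity. Its $[a]$ elements cover each point $[a-i]$ times. So their preimages $Y$ satisfy $\sum_Y\chi_Y=[a-i]\chi_{S_h}+q^{a-i}[i]\chi_{S_{h-a}}$. For each $Y$ a spread of $S_{h+i}/Y$ through $S_h/Y$ shows that $\chi_{S_{h+i}}-\chi_{S_h}+q^i\chi_Y$ is $h$-partitionable. Since $[a]-q^i[a-i]=[i]$, the sum over all $Y$ is $[a]P_i+[i]N_a-[i]O$.

For (M4) the difference is $\sum_X\chi_X$, where $X$ runs over the $[i]$ $(h+1)$-spaces between $S_h$ and $S_{h+i}$. For (M5) it is $\sum_Y(q\chi_Y-\chi_{S_h})$, where $Y$ runs over the $q^{a-1}$ hyperplanes of $S_h$ that contain $S_{h-a}$ but not $S_{h-a+1}$.

Now solve $Z$, and then apply (M5) until only copies of $O$ remain. A move (M4) lowers the charge by $q-1$ for each of its terms $X$. A move (M5) raises it by $q-1$ for each of its terms $Y$. The initial and the final charge are $0$, so the terms $X$ and $Y$ can be paired. For each pair, $\chi_X+q\chi_Y-\chi_{S_h}$ is the point multiset of the $q$ $h$-spaces between $Y$ and $X$ other than $S_h$. Hence $Z$ stands for an $h$-partitionable multiset $\cP$.

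The non-zero weights of $x_iP_i$ and of $y_aN_a$ with $a<h$ are $x_iq^{h+i-1}$ and $y_aq^{h-1}$. So $\cP$ is $\Delta q^{h-1}$-divisible. Finally, $(q-1)\#\cP-(q^h-1)n(Z)$ equals the charge of $Z$, which is $0$.
\end{proof}

For $A\ge 1$ put
$$
  \gamma(A):=\sum_{a=2}^{A-1}\left(q^{A-a}-1\right)\left([a]-1\right).
$$
This is non-decreasing in $A$, it vanishes for $A\le 2$, and $\gamma(A)\le(A-2)[A]$ for $A\ge 2$.

\begin{Lemma}\label{lem_greedy}
A configuration is solvable if its charge is at most $0$, all its indices are at most $A$, and it contains at least $\gamma(A)$ copies of $O$.
\end{Lemma}
\begin{proof}
Apply (M1) and (M2) as long as possible. Let $x_i$ and $y_a$ be the numbers of remaining atoms $P_i$ and $N_a$, and let $M\le A$ be the largest index that occurs. Removing all positive atoms by (M4) requires $\sum_ix_i([i]-1)$ copies of $O$. If $y_M>0$, then $x_i<q^{M-i}$ for all $i$, so this number is at most $\gamma(M)$. If $x_M>0$, then $y_a<q^{M-a}$ for all $a$. In this case (M5) supplies $\sum_ay_a$ further copies of $O$. Since $\sum_ix_i[i]\le\sum_ay_a[a]$, at most $\sum_ay_a([a]-1)\le\gamma(M)$ other copies are needed.
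\end{proof}

\begin{Lemma}\label{lem_euclid}
Starting from $xP_i+yN_a$ with $i,a\ge 1$, the moves (M1) and (M2) lead to a configuration in which the charge of the positive atoms or the capacity of the negative atoms is less than $q^{\max\{i,a\}}-1$.
\end{Lemma}
\begin{proof}
We use induction on $i+a$. If $i\le a$, apply (M2) as often as possible. If some $N_a$ remains, then fewer than $q^{a-i}$ atoms $P_i$ remain, and their charge is less than $q^a-1$. Otherwise we have reached $x'P_i+yN_{a-i}$. Then either $a=i$ and we are done, or the induction hypothesis applies. The case $i>a$ is symmetric, with (M1) in place of (M2).
\end{proof}

\section{Removing blocks}\label{sec_blocks}
This section contains the two estimates used later. In the first one, the copies of $O$ produced by (M3) pay for the atoms that (M3) leaves behind.

\begin{Lemma}\label{lem_large}
Let $i,y\ge 1$.
\begin{enumerate}
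\item[(a)] $y[h]P_i$ is removed by $y[i]N_h$, whose capacity equals its charge.
\item[(b)] $yq^hP_i$ is removed by copies of $N_h$ whose capacity is at most its charge. If $i\le h$, then $y(q^i-1)$ copies suffice.
\end{enumerate}
\end{Lemma}
\begin{proof}
Using (M1) with $a=h$ we may assume $i\le h$. Then (a) follows from (M3). For (b) apply (M3) exactly $(q-1)y$ times. This uses $y(q^i-1)$ copies of $N_h$ and leaves $yP_i+y(q^i-1)O$. Now apply (M4).
\end{proof}

Put $\eps:=1/\nu$. Since $\nu$ is a proper divisor of $q$, the number $\eps q$ is an integer, $\eps q\ge 2$, and $\eps(q-1)\ge 1$.

A \emph{block} of \emph{level} $\Gamma$ and index $i\ge 1$ is the expression $\Gamma q^{-i}P_i$. Its \emph{size} is $\mu=\Gamma q^{-i}$, and its charge is $\Gamma-\mu$. To \emph{split} it means to replace it by $q$ blocks of the same level and of size $\mu/q$. A \emph{negative block} is an expression $\Gamma N_a$ with $0\le a\le h$.

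A family of blocks of level $\eps q^\lambda$, $\lambda\ge 1$, is \emph{reduced} if all indices lie in $\{1,\dots,\lambda\}$, each index occurs at most $q-1$ times, and the number of blocks of index $\lambda$ is divisible by $\nu$. The blocks of index $\lambda$ have size $\eps$, and they are always treated together. All other sizes are integers.

\begin{Lemma}\label{lem_slots}
Let $\cF$ be a reduced family of $w$ blocks of level $\Gamma=\eps q^\lambda$, and let $1\le a\le h$. Define $r$ by $r\equiv\lambda\pmod a$ and $1\le r\le a$.
\begin{enumerate}
\item[(a)] If $\lambda\le a$, then $\cF$ is removed by $\eps$ copies of $N_a$ for each block of index $\lambda$ and $\eps q$ copies for each other block. Blocks of index $1$ need no copies.
\item[(b)] $\cF$ is removed by at most $w\eps\frac{q^\lambda-q^r}{q^a-1}+\eps(q-1)\left(q^{r-1}-1\right)$ copies of $N_a$.
\item[(c)] If $w\le q^a-1$, then $\cF$ is removed by $\Gamma N_a$. If $a<\lambda$ and $w<\xi\le q^a$ for an integer $\xi$, then $\cF$ is removed by $\xi q^{-a}\Gamma N_a$.
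\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We lower the index of the $N_a$ by (M5) as required. Each atom $P_\lambda$ is removed by one $N_\lambda$. A block of index $i<\lambda$ consists of $\eps q$ groups $q^{\lambda-1-i}P_i$, and (M2) removes each group with one $N_{\lambda-1}$.

(b) Suppose that $\lambda>a$. Apply (M1) to all atoms of index $i>a$ and (M2) to all atoms of index $i\le a$. This uses $\eps q^{\lambda-a}$ copies of $N_a$ per block, and the remaining blocks form a reduced family of level $\eps q^{\lambda-a}$. Repeating the step, we reach the level $\eps q^r$ after using at most $w\eps(q^\lambda-q^r)/(q^a-1)$ copies. If $r=1$, we are done. Otherwise, by (a), we need at most $\eps(q-1)(1+q(r-2))\le\eps(q-1)(q^{r-1}-1)$ further copies.

(c) Take $\xi=q^a$ for the first statement. If $a<\lambda$, then $\lambda-a\ge r$. So in both cases
$$
  \xi q^{\lambda-a}(q^a-1)-(\xi-1)(q^\lambda-q^r)=(q^a-\xi)q^{\lambda-a}+(\xi-1)q^r\ge(q^a-1)q^r .
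$$
Hence $\xi q^{-a}\Gamma\ge w\eps(q^\lambda-q^r)/(q^a-1)+\eps q^r$, and (b) applies.
\end{proof}

\section{Lengths for arbitrary divisibility constants}\label{sec_arbitrary}
We attach a configuration to each admissible integer and prove Theorem~\ref{thm_general}(c). Then we settle the case $m=[h]$, together with one part of the case $m=1$.

\subsection{The configuration of an admissible integer}\label{sub_config}
Let $n$ satisfy (A1) and (A2). Multiples of $\Delta$ are lengths, so we assume $\rho\ge 1$. Write $s=t\Delta+s_+$ with $0\le s_+<\Delta$, and put $\kappa:=k-t$. By \eqref{eq_basic} we have
\begin{equation}\label{eq_kappa}
  \kappa\Delta=s_++\rho(q^h-1),\qquad 1\le\kappa\le q^h-1 .
\end{equation}
Since $m\mid[h]\rho$, the number $\rho(q^h-1)/m$ is divisible by $q-1$. So we can define an integer $u$ by
$$
  \sigma(\nu s_+/m)=\kappa+(q-1)u .
$$
Condition (A2) now reads $\sigma_h(t)\le t-(q-1)u$.

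\begin{Lemma}\label{lem_u_negative}
If $n$ is admissible and $u\le 0$, then there is a configuration $Z=\sum_{i\ge 0}x_iP_i+\rho N_h$ of charge $0$ such that $n(Z)=n$, $m\mid x_i$, and $\Delta\mid x_iq^i$ for all $i$.
\end{Lemma}
\begin{proof}
Put $s':=s/m$. By \eqref{eq_basic} it suffices to find integers $z_i\ge 0$ with $\sum_iz_i=s'$, $\sum_iz_iq^i=kD$, and $D\mid z_iq^i$, and to set $x_i=mz_i$. Note that $s'\equiv kD\pmod{q-1}$.

Let $k\le s'$. Since $\sigma_L(\nu s')=k+(q-1)u\le k$, splitting gives $\nu s'=\sum_{e=0}^Lc_eq^e$ with $\sum_ec_e=k$. Here $\nu\mid c_0$, and we take $z_{L-e}=\eps c_eq^e$.

Let $k>s'$, and let $q^e$ be the largest power of $q$ dividing $D$. By (A3) we have $\sigma(kD/q^e)\le s'<kD/q^e$. So splitting gives $kD=\sum_{i\ge e}z_iq^i$ with $\sum_iz_i=s'$. All terms with $i>e$ are divisible by $D$, and hence so is the term with $i=e$.
\end{proof}

Now let $u>0$. The base $q$ expansion of $\nu s_+/m$ gives $\kappa+(q-1)u$ blocks of level $\Delta$ and total size $s_+$, namely one block of size $m\eps q^e$ for each summand $q^e$. Each size occurs at most $q-1$ times, and the number of blocks of size $m\eps$ is divisible by $\nu$. By (A2) and splitting, $t$ is a sum of exactly $t-(q-1)u$ powers $q^a$ with $a\le h$. For each of them we take the negative block $\Delta N_a$. These indices satisfy $\sum(q^a-1)=(q-1)u$.

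Let $Z$ be the sum of all these blocks and negative blocks and of $\rho N_h$. By \eqref{eq_kappa} it has charge $0$, and $n(Z)=k\Delta+\rho=n$. The divisibility conditions of Proposition~\ref{prop_code} hold.

Order the blocks by non-increasing size. We call the first $\kappa$ of them \emph{leading} and the other $(q-1)u$ \emph{trailing}. Order the negative blocks by non-increasing index, and assign the trailing blocks to them in order, $q^a-1$ to each $\Delta N_a$. The blocks of size $m\eps$ are all trailing, and they are all assigned to the same negative block.

Let $\tau$ be the total size of the trailing blocks. We record three facts.
\begin{enumerate}
\item[(F1)] The leading blocks together with $\rho N_h$ have charge $\tau$. The trailing blocks together with the negative blocks have charge $-\tau$.
\item[(F2)] If $\mu_0$ is the smallest size of a leading block, then $\tau<(q-1)\mu_0$. Indeed, at most $q-2$ trailing blocks have size $\mu_0$, and the smaller ones have total size less than $\mu_0$.
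\item[(F3)] By (M1), a negative block $\Delta N_a$ can lower the indices of all blocks assigned to it into $\{1,\dots,a\}$. A block of size $\mu$ that ends with index $i$ uses the capacity $\Delta-\mu q^i$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm_general}(c)]
Add $y\Delta$ copies of $O$ to $Z$. By Proposition~\ref{prop_code} and Lemma~\ref{lem_greedy} it suffices to lower all indices to at most $h$ by (M1).

Let $u\le 0$. As long as an atom $P_i$ with $i>h$ is present, the charge $0$ guarantees at least $q^{i-h}$ copies of $N_h$. Let $u>0$. For the trailing blocks we use (F3). For the leading blocks we use $\rho N_h$ and stop at indices in $\{1,\dots,h\}$. The leading atoms then keep a charge of at least $(q-1)\mu_0>\tau$, so by (F1) the copies of $N_h$ do not run out.
\end{proof}

For $h=2$ we may take $y=0$, which gives this case of Theorem~\ref{thm_general}(b).

\subsection{Large trailing blocks}

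\begin{Proposition}\label{prop_trailing}
Let $u>0$, and let $\mu$ be the size of the first trailing block. If $m=[h]$, or if $m=1$ and $\mu\ge\eps q^h$, then $Z$ is solvable.
\end{Proposition}
\begin{proof}
\emph{Overview.} The copies of $N_h$ remove the leading blocks up to a remainder of charge about $\tau$. The first trailing block and the negative blocks of the largest index then make all indices small, and Lemma~\ref{lem_greedy} applies.

Let $A\ge 1$ be the largest index of a negative block. We first show
\begin{equation}\label{eq_mu}
  \mu\ge[h]\qquad\text{and}\qquad\mu\ge 4\gamma(A)[A].
\end{equation}
For $m=1$ we have $\mu\ge 2q^{h-1}\ge[h]$. For $m=[h]$ the first inequality is clear unless $\mu=m\eps$. In that case exactly $q-1$ blocks have size $m\eps$, so $\nu\mid q-1$ and $\eps=1$.

There are at least $(q-1)[A]$ trailing blocks, so $\mu\ge\eps q^{[A]-1}\ge 2q^{[A]-2}$. For $A\le 2$ the second inequality is trivial. For $(q,A)=(2,3)$ we have $\mu\ge 64$ and $4\gamma(A)[A]=56$. In all other cases $[A]\ge 13$ and $A-2\le[A]/6$, so $2\gamma(A)[A]\le[A]^3/3\le 2^{[A]-2}$. This proves \eqref{eq_mu}.

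\emph{Step 1: the leading blocks.} Let $R$ be the sum of the leading blocks of size $\mu_0$, and let $x$ be the number of its atoms. The sizes of the other leading blocks are multiples of $[h]$ if $m=[h]$, and multiples of $q^h$ if $m=1$. We remove these blocks by Lemma~\ref{lem_large}, and we lower the index of $R$ to some $i\in\{1,\dots,h\}$ by (M1). By (F1) and (F2), $\rho N_h$ suffices for both. We are left with $xP_i+yN_h$. Its charge is at most $\tau$, and it equals $\tau$ if $m=[h]$.

Suppose that $x\le yq^{h-i}$. Then the charge is not positive, so $m=1$. Hence $q^{h-1}\mid x$, and (M2) removes all atoms $P_i$. If $x>yq^{h-i}$, we apply (M2) $y$ times. For $i=h$ no negative atom is left. For $i<h$ we continue with Lemma~\ref{lem_euclid} for the indices $i$ and $h-i$, which are both less than $h$.

If the positive atoms now have charge less than $q^{h-1}$, we set the negative atoms aside. Recall that $q^{h-1}\le\mu\le\tau$. So in every case we are left with a configuration $Z_1$ of charge at most $\tau$ whose negative atoms have capacity at most
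$$
  q^{h-1}-1=(q-1)[h-1]\le(q-1)\mu/q\le(q-1)\mu/2 .
$$

\emph{Step 2: the trailing blocks.} Let $\tau_1\ge\mu$ be the total size of the blocks assigned to negative blocks of index $A$, and put $\tau_2:=\tau-\tau_1$. If $A=1$, then $\tau_2=0$. Advancing by $q-1$ places in the ordered list of blocks divides the size by at least $q$. So for $A\ge 2$ we have $\tau_2\le q^{-[A]}\tau\le\tau/8$. In both cases $\tau_2\le\tau_1/7$.

Apply (F3) to all trailing blocks. The first one becomes $\mu P_j$ with $1\le j\le A$. The unused part of the negative blocks of index $A$ has capacity at least $q\tau_1+\mu(q^j-q)$.

Next apply (M3) to $P_j$ and $N_A$ exactly $\gamma(A)$ times, which gives at least $\gamma(A)$ copies of $O$. By \eqref{eq_mu} this uses at most $\mu/4$ atoms $P_j$ and a capacity of at most $(q^j-1)\mu/4$. So the remaining copies of $N_A$ have capacity at least
$$
  q\tau_1-\frac{q-1}{4}\mu\ \ge\ \tau_1+\frac{q-1}{4}\tau_1+\frac{q-1}{2}\mu\ \ge\ \tau+\frac{q-1}{2}\mu .
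$$

\emph{Step 3: conclusion.} The last number bounds the charge of the positive atoms of $Z_1$. So (M1) with $a=A$ lowers their indices to at most $A$. Using (M2) with atoms $P_j$, we lower the indices of the negative atoms of $Z_1$ below $j$. The bound on their capacity shows that this takes at most $\mu/2$ atoms $P_j$, and at least $3\mu/4$ are available. Now all indices are at most $A$. By (F1) the total charge is at most $\tau-\tau=0$. So Lemma~\ref{lem_greedy} applies.
\end{proof}

\begin{Corollary}\label{cor_full}
If $m=[h]$, then every admissible integer is a length.
\end{Corollary}
\begin{proof}
For $u\le 0$ the configuration of Lemma~\ref{lem_u_negative} is solvable by Lemma~\ref{lem_large}(a). For $u>0$ use Proposition~\ref{prop_trailing}. In both cases Proposition~\ref{prop_code} applies.
\end{proof}

\section{Lengths for powers of the characteristic}\label{sec_powers}
We now prove the remaining implication of Theorem~\ref{thm_ppower}, finish the proof of Theorem~\ref{thm_general}, and draw some consequences.

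\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm_ppower}, (iii)$\Rightarrow$(i)]
\emph{Overview.} After some reductions we have to remove $\kappa$ blocks of a level $\eps q^{h+J}$ using copies of $N_h$. For $J>h$ there are enough copies to apply the lemmas of Section~\ref{sec_blocks} directly. For $J\le h$ we use up all copies in one round. This round creates negative atoms of smaller index, which remove the rest.

Here $m=1$, and we use induction on $\Delta$. As before we assume $\rho\ge 1$, and we keep the notation of Subsection~\ref{sub_config}. By \eqref{eq_kappa} we have $s_+>0$.

\emph{Step 1: reductions.} The case $\Delta\le q^h$ is \cite[Theorem 4.4]{kurz}. Indeed, then $s\equiv\rho\pmod\Delta$ and $n=\rho(q^h+1)+(s-\rho)$, where $q^h+1$ is realized by a spread of $\F_q^{2h}$. So let $\Delta>q^h$, and put $\Delta':=\Delta/q^h$.

If $u\le 0$, then $n-t\Delta$ also satisfies (iii). So we may assume $t=0$, $s=s_+$, and $k=\kappa$. Suppose in addition that $s\le k\Delta'$. By \eqref{eq_basic} we have
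$$
  \rho=k\Delta'+\frac{k\Delta'-s}{q^h-1},
$$
and the last summand lies in $[0,\Delta')$ because $k<q^h$. So the integer $\rho$ has the parameters $k$ and $s$ with respect to $\Delta'$. Moreover, $\sigma_L(\nu s)=\sigma(\nu s)\le k$. By induction $\rho$ is a length for $\Delta'$, and Lemma~\ref{lem_cone} shows that $n=q^h\rho+s$ is a length for $\Delta$.

In view of Proposition~\ref{prop_trailing}, two cases remain.
\begin{enumerate}
\item[(I)] $u\le 0$, $t=0$, and $s_+>\kappa\Delta'$.
\item[(II)] $u>0$, and all trailing blocks have size less than $\eps q^h$.
\end{enumerate}
In case (I) the base $q$ expansion of $\nu s_+$ gives $\kappa+(q-1)u$ blocks of level $\Delta$. In Steps~3 and~4 we will split blocks until there are exactly $\kappa$. We call all of them leading and let $Z$ be their sum plus $\rho N_h$. Again $Z$ has charge $0$ and $n(Z)=n$. In both cases it remains to show that $Z$ is solvable.

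\emph{Step 2: lowering the level.} Let $\Gamma=\eps q^J$ be the unique number of the form $\Delta q^{-hj}$, $j\ge 1$, with $\Gamma\le s_+<q^h\Gamma$. In case (I) we have $\Gamma=\Delta'$, so $J\ge 1$.

In case (II) we also have $J\ge 1$. Otherwise $1\le\nu s_+\le q^h-1$, while $\nu s_+\equiv\kappa q^L\pmod{q^h-1}$. Repeatedly replacing a number by the sum of its base $q^h$ digits then turns $\kappa q^L$ into $\nu s_+$. This does not increase $\sigma$. So $\sigma(\nu s_+)\le\kappa$, which contradicts $u>0$.

In case (II) the negative blocks remove the trailing blocks by Lemma~\ref{lem_slots}(c). We then apply (M1) with $a=h$ exactly $j-1$ times to each leading atom, which does not change the sizes of the blocks. In both cases it remains to remove $\kappa$ leading blocks of level $q^h\Gamma$ using $\rho'$ copies of $N_h$, where
\begin{equation}\label{eq_rho_prime}
  \rho'(q^h-1)=\kappa q^h\Gamma-s_+>0 .
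\end{equation}
All blocks of size at least $\eps q^h$ are leading.

\emph{Step 3: the case $J>h$.} In case (I) we split only blocks of size greater than $\eps q^h$. Since $s_+>\kappa\eps q^h$, this reaches exactly $\kappa$ blocks, and the largest one has size at least $s_+/\kappa>\Gamma$. In case (II) the largest block has size at least $\Gamma$, since $s_+\ge\Gamma$. So in both cases the largest block has an index $i\le h$.

Call a block \emph{high} if its size exceeds $\eps q^h$. Among the blocks of size $\eps q^h$, declare as many groups of $\nu$ as possible to be high too. For each index the number of high atoms is divisible by $q^h$, and the high blocks have total size $s_+-s_0$ with $0\le s_0<q^h$. The other leading blocks, say $w$ in number, form a reduced family.

Remove the high blocks by Lemma~\ref{lem_large}(b). For the largest block the capacity used is smaller than its charge by $\Gamma(1-q^{-i})\ge\eps(q-1)q^{J-1}$. Let $r\equiv J\pmod h$ with $1\le r\le h$, so that $J\ge h+r$. By \eqref{eq_rho_prime} and $s_0<\eps(q-1)q^h$, the remaining copies of $N_h$ have capacity at least
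$$
  wq^h\Gamma-s_0+\eps(q-1)q^{J-1}\ \ge\ wq^h\Gamma+\eps(q-1)\left(q^{r-1}-1\right)q^h .
$$
By Lemma~\ref{lem_slots}(b) they remove the other $w$ blocks.

\emph{Step 4: the case $J\le h$.} Now $\Gamma$ divides $q^h$. Put $\rho^*:=\kappa\Gamma-\rho'$. By \eqref{eq_rho_prime},
$$
  s_+=\rho'+q^h\rho^*\qquad\text{and}\qquad(q^h-1)\rho^*=s_+-\kappa\Gamma .
$$
We claim that $0<\rho^*<\Gamma$. The upper bound follows from $s_+<q^h\Gamma$, and the lower bound is clear in case (I). In case (II) suppose that $z:=-\nu\rho^*\ge 0$. Then
$$
  \nu s_+=\kappa q^J-z(q^h-1)=\left(\kappa-zq^{h-J}\right)q^J+z .
$$
Since $s_+>0$ and $\kappa\le q^h-1$, we have $z<q^J$, and hence $\kappa-zq^{h-J}\ge 0$. So $\sigma(\nu s_+)\le\kappa-zq^{h-J}+z\le\kappa$, which contradicts $u>0$.

\emph{Marking.} Go through the blocks in order of non-increasing size and mark the first $q^h\rho^*$ atoms. The blocks of size less than $\eps q^h$ have total size less than $\eps q^h$, and all sizes greater than $\eps q^h$ are multiples of $q^h$. This gives two properties.
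\begin{itemize}
\item All marked atoms lie in blocks of size at least $\eps q^h$. For each index their number is divisible by $q^h$.
\item At most one block is partly marked. Its size exceeds $\eps q^h$ and is at most the size of each fully marked block.
\end{itemize}
In case (I) we split blocks of size greater than $\Gamma$ that are not fully marked, putting the marks into as few of the new blocks as possible. This preserves both properties. If no such block is left, then the $\rho'>(\kappa-1)\Gamma$ unmarked atoms lie in blocks of size at most $\Gamma$, so there are at least $\kappa$ blocks. Hence we can reach exactly $\kappa$ blocks.

\emph{Using up $N_h$.} The marked atoms have index at most $J\le h$, and we remove them by Lemma~\ref{lem_large}(b). To the unmarked leading atoms we apply (M1) or (M2) with $a=h$, once. An unmarked atom $P_i$ accounts for $q^{i-h}$ copies of $N_h$, and $q^h$ marked atoms $P_i$ account for $q^i-1$ copies. The total is $\kappa\Gamma-\rho^*=\rho'$, which is exactly the number available. We are left with the following.
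\begin{itemize}
\item The leading blocks of size less than $\Gamma$ have become a reduced family $\cF$ of level $\Gamma$.
\item Each unmarked block of size $q^a\Gamma$ with $a\ge 0$ has become a negative block $\Gamma N_a$.
\item If there is a partly marked block, let it have index $i$ and $xq^h$ unmarked atoms. Then $1\le i<J$. Put $b:=h-i$ and $\xi:=xq^h/\Gamma$, so that $\xi$ is an integer with $1\le\xi<q^b$. These atoms have become $xq^iN_b=\xi q^{-b}\Gamma N_b$. If there is no such block, put $\xi:=0$.
\end{itemize}

\emph{Removing $\cF$.} We may assume that $w:=\#\cF\ge 1$. Then all trailing blocks have size less than $\Gamma$. The blocks of size less than $\Gamma$, leading or trailing, have never been split. So they come from the base $q$ expansion of $\nu(\Gamma-\rho^*)$, as $s_+\bmod\Gamma=\Gamma-\rho^*$. Counting the $\rho'=\kappa\Gamma-\rho^*$ unmarked atoms of all blocks gives $\sum q^a+\xi=\kappa-1$, where the sum runs over the new negative blocks $\Gamma N_a$. Let $w'\ge 1$ be the number of blocks that contained marked atoms. Since there were $\kappa$ leading blocks, we obtain
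\begin{equation}\label{eq_count}
  \sum\left(q^a-1\right)+\xi=w+w'-1 .
\end{equation}
To apply Lemma~\ref{lem_slots}(c), we distribute $\cF$ in order of increasing size, first to the negative blocks $\Gamma N_a$ and then to the copies of $N_b$ from the partly marked block. In this way all blocks of size $\eps$ stay together.

If $\xi=0$, then $\sum(q^a-1)\ge w$ by \eqref{eq_count}, and we are done.

Let $\xi\ge 1$ and $b<J$. By Lemma~\ref{lem_slots}(c) and \eqref{eq_count} we can remove $w+w'-2$ blocks, which suffices if $w'\ge 2$. If $w'=1$, then $\rho^*<q^{-i}\Gamma\le\Gamma/q$, so $\Gamma-\rho^*>\Gamma/q$. Hence the largest block of $\cF$ has index $1$. We delete it by (M4) and remove the other $w-1$ blocks.

Finally, let $\xi\ge 1$ and $b\ge J$. The size of each fully or partly marked block was a multiple of $q^{h-i}\Gamma$. So $\Gamma-\rho^*\equiv x\pmod{q^{-i}\Gamma}$, and the blocks of $\cF$ of index greater than $i$ have total size at most $x$. By Lemma~\ref{lem_slots}(a) they are removed by at most $x$ copies of $N_b$. The other blocks need at most $(q-1)(i-1)\eps q\le q^i-q\le x(q^i-1)$ copies. So $xq^iN_b$ removes all of $\cF$.
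\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}(b)]
The case $h=2$ follows from part (c). So let $g:=\gcd(\Delta,[h])\in\{1,[h]\}$, put $d:=m/g$, and let $n$ be admissible. By (A1) we have $d\mid n$. Passing from $(n,\Delta)$ to $(n/d,gD)$ leaves $k$ and $s/m$ unchanged. So $n/d$ is admissible for $gD$. By Theorem~\ref{thm_ppower} or Corollary~\ref{cor_full} it is a length for $gD$. Repeating each member $d$ times gives the claim.
\end{proof}

\subsection{Base lengths and examples}
Written in the notation of Subsection~\ref{sub_config}, Theorem~\ref{thm_ppower} describes each residue class explicitly.

\begin{Corollary}
Let $\Delta$ be a power of $p$ and $1\le\rho<\Delta$. Put $\kappa=\lceil\rho(q^h-1)/\Delta\rceil$ and $s_+=\kappa\Delta-\rho(q^h-1)$. The lengths congruent to $\rho$ modulo $\Delta$ are the numbers $\rho+(\kappa+t)\Delta$ with $t\ge 0$ and $t-\sigma_h(t)\ge\sigma(\nu s_+)-\kappa$.
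\end{Corollary}

Following \cite{kurz}, let $\cN_q^{\Delta,h}$ be the set of \emph{base lengths}, i.e., the minimal generating set of the semigroup of lengths. For the parameters below, \cite[Corollary 5.18]{kurz} lists the minimal generators of the semigroup defined by Theorem~\ref{thm_ppower}(ii). We now know that they are the base lengths.

\begin{Corollary}
Let $1\le j\le q$ and $h\ge j+2$, where $h\ge j+3$ if $j=q$. Then $\cN_q^{q^{h+j},h}$ consists of $q^{h+j}$, $q^{h+j}+q^j$, $q^{2h}+q^h+1$, and the numbers
$$
  \bigl((j-i)q+1\bigr)q^{h+j}+cq^i+fq^{j+1}
$$
with $0\le i<j$, $1\le c<q^{j-i}$, $q\nmid c$, and $0\le f\le j-i$. In particular,
$$
  \cN_2^{256,6}=\{256,260,770,778,1281,1283,1289,1291,1297,1299,4161\}.
$$
\end{Corollary}

\begin{Example}
Let $(q,h,\Delta)=(2,6,256)$. The configurations
$$
  P_8+16P_5+64P_2+128P_1+17N_6\qquad\text{and}\qquad P_8+2P_7+16P_5+64P_2+19N_6
$$
have charge $0$, and their values $n(Z)$ are $1297$ and $1299$. In both we apply
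$$
  P_8+4N_6\to P_2,\qquad 16P_5+8N_6\to 8N_1,\qquad 63P_2+3N_6\to 3O .
$$
In the first one we also apply $126P_1+2N_6\to 2O$, and in the second one $2P_7+4N_6\to 2P_1$. Apart from copies of $O$, both leave $2P_2+2P_1+8N_1$, which is solvable by (M1) and (M4). So Proposition~\ref{prop_code} gives $256$-divisible multisets of $1297$ and of $1299$ $6$-spaces in $\F_2^{14}$.
\end{Example}

\end{document}
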